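\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deltab}{\tilde{\Delta}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\mypara}[1]{\par\smallskip\noindent\textbf{#1}}

\title{A Short Proof of Deterministic Dominating Set Approximation\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deurer, Kuhn, and Maus that a minimum dominating set can be approximated within a factor $(1+\eps)(1+\ln(\Delta+1))$ by a deterministic \CONGEST algorithm in $2^{O(\sqrt{\log n\log\log n})}$ rounds. Our algorithm needs only $\poly(\log n,1/\eps)$ rounds. It is a greedy algorithm whose sampling step is derandomized on a fixed schedule that each node reads off its identifier. The proof uses no network decomposition, linear program, defective coloring, or tail bound. After one application of Linial's color reduction, the same algorithm also gives their runtime bound in terms of $\Delta$.
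\end{abstract}

\section{Introduction \& Related Work}

A node set $D$ \emph{dominates} a graph if it meets the inclusive neighborhood of every node. The minimum dominating set (MDS) problem asks for a smallest such set. For maximum degree $\Delta$, the sequential greedy algorithm is within a factor $1+\ln(\Delta+1)$ of the optimum~\cite{Joh74}. Randomized distributed algorithms come close to this ratio in polylogarithmic time, even with the $O(\log n)$-bit messages of the \CONGEST model~\cite{JRS02,KMW06}.

Deterministic \CONGEST algorithms came later. Ghaffari and Kuhn~\cite{GK18} obtained ratio $O(\log^2 n)$. Deurer, Kuhn, and Maus~\cite{DKM19} then reached $(1+\eps)(1+\ln(\Delta+1))$ for every $\eps>1/\polylog\Delta$. Their main theorem achieves this in $2^{O(\sqrt{\log n\log\log n})}$ rounds, and a second algorithm takes $O(\Delta\polylog\Delta+\polylog\Delta\cdot\log^*n)$ rounds. The proof of the main theorem starts from the linear programming algorithm of~\cite{KMW06}. It rounds the fractional solution in many steps, analyzes them with a Chernoff bound for limited independence, and fixes random seeds inside the clusters of a network decomposition. Substituting the decomposition of Rozho\v{n} and Ghaffari~\cite{RG20} makes the runtime polylogarithmic, but keeps all of these ingredients.

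The most direct route we know in the literature is the local rounding method of Faour, Ghaffari, Grunau, Kuhn, and Rozho\v{n}~\cite{FGGKR23}, which extends~\cite{GK21}. It avoids network decompositions and is very fast, and it is stated with ratio $O(\log\Delta)$. It rounds a fractional solution by repeated doubling. Each doubling step computes a new weighted defective coloring and adjusts the potential function to absorb the loss on monochromatic edges.

\subsection{Contributions}

We prove the following statement from scratch. The only outside facts we use are Bertrand's postulate and the bound on the number of roots of a polynomial.

\begin{theorem}\label{thm:n}
For every $\eps\in(0,1]$, a $(1+\eps)(1+\ln(\Delta+1))$-approximation of MDS can be computed deterministically in $\poly(\log n,1/\eps)$ rounds of the \CONGEST model.
\end{theorem}

For $\eps>1/\polylog\Delta$ the runtime is $\polylog n$, so Theorem~\ref{thm:n} contains the main theorem of~\cite{DKM19}. As noted above, a polylogarithmic runtime was already known, and our contribution is the proof. Shortening the identifiers with Linial's algorithm~\cite{Lin92} also recovers the second theorem of~\cite{DKM19}, with a slightly better bound.

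\begin{theorem}\label{thm:delta}
For every $\eps\in(0,1]$, the same ratio can be achieved deterministically in $O(\Delta\log\Delta+\log^*n)+\poly(\log\Delta,1/\eps)$ rounds of the \CONGEST model.
\end{theorem}

\subsection{The Algorithm in a Nutshell}

\mypara{The greedy framework:}
A threshold $d$ decreases geometrically from $\Delta+1$ to $1$. A node is a \emph{candidate} while it would dominate at least $d$ new nodes. For each threshold, we repeatedly add a sample of the current candidates to the solution, at a rate that increases geometrically to $1$. This framework is known. Threshold greedy with a pairwise independent analysis goes back to Berger, Rompel, and Shor~\cite{BRS94}. The two loops above are essentially the randomized algorithm of Dhulipala, Dinitz, \L\k{a}cki, and Mitrovi\'c~\cite{DDLM24}; see also~\cite{GMRV20}. We analyze them with a single second-moment inequality, so that all we need from a sample is a small value of one quadratic function.

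\mypara{Derandomization on a fixed schedule:}
Sampling at rate $\beta^r$ means letting each node survive $r$ coin flips, each with probability $\beta$. Each node views its identifier as a polynomial and uses $r$ points on the graph of that polynomial as the time slots for its flips. Two nodes then share only a few slots. We pessimistically assume that a pair of nodes survives all of its shared slots, which costs a constant factor in the quadratic terms. In return, the nodes that act in the same slot no longer interact, and each of them simply takes the better outcome of its coin.

\mypara{What is borrowed here?}
The argument is an instance of Raghavan's pessimistic estimators~\cite{Rag88}. Preserving a pairwise objective by local decisions, while giving up on pairs that decide simultaneously, is the idea behind~\cite{GK21,FGGKR23}. Ghaffari and Grunau~\cite{GG24} derandomize sampling by repeated subsampling at a rate close to $1$, using that framework in each step. Graphs of polynomials are a classical family of sets with small intersections~\cite{KS64,NW94}. In distributed coloring~\cite{Lin92,Kuh09}, each node searches its set for \emph{one} good point. What we have not seen before is to let a node act at \emph{all} of its points, together with the estimator~\eqref{eq:psi}. This is what makes the colorings unnecessary.

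\subsection{Outline}
Section~\ref{sec:model} fixes the model and the parameters. Section~\ref{sec:sampling} derandomizes sampling, Section~\ref{sec:phase} handles one threshold, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:conclusions} contains some remarks.

\section{Model \& Notation}\label{sec:model}

\mypara{The \CONGEST Model.}
The input graph $G=(V,E)$ has $n$ nodes and is also the communication network. In each synchronous round, $O(\log n)$ bits may be sent over each edge. Nodes have distinct $O(\log n)$-bit identifiers. They know $\eps$, the identifier length, and the maximum degree $\Delta$. In runtime bounds, $\log\Delta$ stands for $\log(\Delta+2)$.

\mypara{Graph Notation.}
We write $N(v)$ for the neighborhood of $v$ including $v$, $\Deltab=\Delta+1$, and $\OPT$ for the size of a minimum dominating set. We assume that each node has a $b$-bit \emph{label}, with $1\le b=O(\log n)$, and that distinct nodes at distance at most two have distinct labels. For Theorem~\ref{thm:n}, the labels are just the identifiers.

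\mypara{Parameters.}
Let
\[
\gamma=\frac{1}{\max\{2b,\lceil 12/\eps\rceil\}},\qquad \beta=\frac1{1+\gamma},\qquad \theta=1-3\gamma>0,
\]
and let $q$ be the smallest prime that is at least $\frac2\gamma\ln(3\Deltab/\gamma^2)$. By Bertrand's postulate, $q=O(\gamma^{-1}\log(\Deltab/\gamma))$. Since $\gamma/2\le\gamma/(1+\gamma)\le\ln(1+\gamma)\le\gamma$, we have
\begin{equation}\label{eq:params}
\beta^{-2b}\le e<3\qquad\text{and}\qquad 3\Deltab\beta^{q}\le\gamma^2 .
\end{equation}

\section{Dominating Set Approximation}

\subsection{Derandomization via a Fixed Schedule}\label{sec:sampling}

Suppose that $S$ contains each node of a set $C$ independently with probability $p$, and let
\[
Z_u=|N(u)\cap S|\qquad\text{and}\qquad L_u=p\,|N(u)\cap C| .
\]
Then $Z_u$ has mean $L_u$ and second moment at most $L_u+L_u^2$. The next lemma matches these bounds deterministically for any one weighted sum, up to a factor $3$ in front of $L_u^2$.

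\begin{lemma}[Deterministic Sampling]\label{lem:sampling}
Let $C\subseteq V$, let $r\in\{0,\dots,q\}$, and let $p=\beta^r$. Let each node $u$ have coefficients $a_u\ge0$ and $\ell_u\in\mathbb{R}$ that are known to all nodes of $N(u)$. In $O(q^3)$ rounds one can deterministically compute a set $S\subseteq C$ with
\begin{equation}\label{eq:sampling}
\sum_{u\in V}\big(a_uZ_u^2+\ell_uZ_u\big)\;\le\;\sum_{u\in V}\big(a_u(L_u+3L_u^2)+\ell_uL_u\big).
\end{equation}
If $r=0$, then $S=C$.
\end{lemma}

\begin{proof}
Since $Z_u^2=Z_u+2\binom{Z_u}{2}$, the left side of~\eqref{eq:sampling} equals $\sum_{v\in S}c_v+\sum_{\{v,w\}\subseteq S}c_{vw}$. Here $\{v,w\}$ ranges over unordered pairs of distinct nodes, and
\[
c_v=\sum_{u\in N(v)}(a_u+\ell_u),\qquad c_{vw}=\sum_{u\in N(v)\cap N(w)}2a_u\;\ge\;0 .
\]

\mypara{The Schedule:}
Call the $q^2$ elements of $\F_q\times\F_q$ \emph{slots}, and fix an order on them. Let $P_v\in\F_q[x]$ be the polynomial of degree less than $b$ whose coefficients are the bits of the label of $v$. We maintain a set $S$ of surviving nodes and, for each $v$, a set $R_v$ of remaining slots. Initially,
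\[
S=C\qquad\text{and}\qquad R_v=\{(x,P_v(x)) : x=0,\dots,r-1\}.
\]
With $\triangle$ denoting symmetric difference, our estimator is
\begin{equation}\label{eq:psi}
\Psi=\sum_{v\in S}c_v\,\beta^{|R_v|}+\sum_{\{v,w\}\subseteq S}c_{vw}\,\beta^{|R_v\triangle R_w|}.
\end{equation}
If $c_{vw}>0$, then $v$ and $w$ are at distance at most two, so $P_v\ne P_w$. These polynomials agree in fewer than $b$ points. Hence initially $|R_v\triangle R_w|\ge 2r-2b$, and $\beta^{|R_v\triangle R_w|}\le3p^2$ by~\eqref{eq:params}. The initial value of $\Psi$ is therefore at most
\[
p\sum_{v\in C}c_v+3p^2\sum_{\{v,w\}\subseteq C}c_{vw}\;\le\;\sum_{u\in V}\big((a_u+\ell_u)L_u+3a_uL_u^2\big),
\]
which is the right side of~\eqref{eq:sampling}. Once all sets $R_v$ are empty, $\Psi$ is the left side of~\eqref{eq:sampling}. So it suffices to empty them without increasing $\Psi$.

\mypara{Processing a Slot:}
We go through the slots in order. At slot $t$, call $v$ \emph{active} if $v\in S$ and $t\in R_v$. For an active node $v$, let $g_v$ be the sum of those terms of~\eqref{eq:psi} that involve $v$ and no other active node. The rule is:
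\begin{center}
\emph{All active nodes $v$ with $g_v>0$ leave $S$. Then $t$ is deleted from all sets $R_v$.}
\end{center}
There are three kinds of terms in~\eqref{eq:psi}.
\begin{itemize}
\item A term with no active node does not change.
\item A term with two active nodes $v,w$ is nonnegative, and its exponent does not change because $t\notin R_v\triangle R_w$. It keeps its value or disappears.
\item The terms whose only active node is $v$ sum to $g_v$. If $g_v>0$, they all disappear. Otherwise they all remain and each exponent drops by one, so their sum becomes $g_v/\beta\le g_v$.
\end{itemize}
Thus $\Psi$ does not increase. If $r=0$, no node is ever active and $S=C$.

\mypara{Round Complexity:}
Nodes send their labels to their neighbors once, and report before each slot whether they are in $S$. So each node $u$ knows $S\cap N(u)$ and the sets $R_w$ for all $w\in N(u)$. For each active $v\in N(u)$ and each $j\in\{0,\dots,2q\}$, node $u$ sends to $v$ the number $k_{u,v,j}$ of nodes $w\in S\cap N(u)$ that are not active and satisfy $|R_v\triangle R_w|=j$. These are integers of size at most $n$, so this takes $O(q)$ rounds. Node $v$ then computes
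\[
g_v=c_v\beta^{|R_v|}+\sum_{u\in N(v)}2a_u\sum_{j=0}^{2q}k_{u,v,j}\,\beta^j
\]
exactly. There are $q^2$ slots, so the total is $O(q^3)$ rounds.
\end{proof}

\subsection{One Greedy Phase}\label{sec:phase}

Throughout, $D$ is the partial solution and $U=\{u : N(u)\cap D=\emptyset\}$ is the set of nodes it does not yet dominate.

\mypara{Phase with threshold $d>0$:} For $r=q,q-1,\dots,0$, do the following.
\begin{enumerate}
\item Let $C=\{v : |N(v)\cap U|\ge d\}$. For each $u\in U$, let $L_u=\beta^r|N(u)\cap C|$ and $m_u=1+3L_u$.
\item Apply Lemma~\ref{lem:sampling} with $a_u=1/m_u$ and $\ell_u=-(1+3\gamma)$ for $u\in U$, and with $a_u=\ell_u=0$ for $u\notin U$. Add the resulting set $S$ to $D$, and update $U$.
\end{enumerate}
Step~1 takes $O(1)$ rounds. To communicate its coefficients, a node $u$ only has to announce the integer $|N(u)\cap C|$ and whether $u\in U$. Hence a phase takes $O(q^4)$ rounds.

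\begin{lemma}[Greedy Phase]\label{lem:phase}
If a phase with threshold $d$ turns $(D,U)$ into $(D^*,U^*)$, then
\begin{enumerate}
\item[(a)] $|N(v)\cap U^*|<d$ for every node $v$, and
\item[(b)] $\theta d\,|D^*|+|U^*|\le\theta d\,|D|+(1+\gamma^2)\,|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last iteration has $r=0$, so it adds all remaining candidates to $D$. This gives~(a).

For~(b), consider the potential
\[
\Phi=\theta d\,|D|+\sum_{u\in U}m_u ,
\]
evaluated in Step~1 of each iteration and once more at the end, with $r=-1$. At first $m_u\le1+\gamma^2$ by~\eqref{eq:params}, and at the end $m_u\ge1$. So it suffices to show that no iteration increases $\Phi$.

Fix an iteration, and mark the values after it with a prime. As $S\subseteq C$, we have
\[
d\,|S|\le\sum_{v\in S}|N(v)\cap U|=\sum_{u\in U}Z_u .
\]
The set $C$ can only shrink and the rate grows by a factor $1+\gamma$, so $m_u'\le m_u+3\gamma L_u$ for $u\in U'$. Moreover, every $u\in U'$ has $Z_u=0$. Therefore
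\[
\sum_{u\in U'}m_u'\le\sum_{u\in U}\Big(\frac{(m_u-Z_u)^2}{m_u}+3\gamma L_u\Big),
\]
since the terms for $u\in U\setminus U'$ are nonnegative. We combine these two bounds, expand the square, and apply~\eqref{eq:sampling}:
\begin{align*}
\Phi'-\Phi&\le\sum_{u\in U}\Big(\frac{Z_u^2}{m_u}-(1+3\gamma)Z_u+3\gamma L_u\Big)\\
&\le\sum_{u\in U}\Big(\frac{L_u+3L_u^2}{m_u}-(1+3\gamma)L_u+3\gamma L_u\Big)=0 .
\end{align*}
The last equality holds because $L_u+3L_u^2=L_um_u$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:n} and~\ref{thm:delta}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Let $d_i=\Deltab\beta^i$, and let $I$ be the smallest positive integer with $d_I\le1$. Then $I\le 1+\frac{1+\gamma}{\gamma}\ln\Deltab$, and $I\le q$ by~\eqref{eq:params}. Starting from $D_0=\emptyset$ and $U_0=V$, run the phases with thresholds $d_1,\dots,d_I$. Let $(D_i,U_i)$ be the state after phase $i$. By Lemma~\ref{lem:phase}(a), $U_I=\emptyset$, so $D_I$ is a dominating set.

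\mypara{Approximation Ratio:}
Every neighborhood $N(v)$ contains at most $d_i$ nodes of $U_i$. This is trivial for $i=0$ and is Lemma~\ref{lem:phase}(a) otherwise. Since $\OPT$ neighborhoods cover $V$, we get $|U_i|/d_i\le\OPT$.

Let $h_i=\theta|D_i|+|U_i|/d_i$, so that $h_0\le\OPT$. Dividing Lemma~\ref{lem:phase}(b) by $d_i=d_{i-1}/(1+\gamma)$ gives
\[
h_i-h_{i-1}\le\big((1+\gamma^2)(1+\gamma)-1\big)\frac{|U_{i-1}|}{d_{i-1}}\le\gamma(1+\gamma)^2\,\OPT .
\]
Summing over the phases,
\[
\theta|D_I|=h_I\le\big(1+\gamma(1+\gamma)^2I\big)\OPT\le(1+\gamma)^3(1+\ln\Deltab)\,\OPT .
\]
Finally, $(1+\gamma)^3/\theta\le1/(1-6\gamma)\le1+\eps$, because $\gamma\le\eps/12$ and $\eps\le1$.

\mypara{Round Complexity:}
There are at most $q$ phases, so the algorithm takes
\begin{equation}\label{eq:time}
O(q^5)=\poly(b,\log\Delta,1/\eps)
\end{equation}
rounds. With the identifiers as labels, this is $\poly(\log n,1/\eps)$.
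\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
By~\eqref{eq:time}, it suffices to compute labels with $b=O(\log\Delta)$ in $O(\Delta\log\Delta+\log^*n)$ rounds. We use Linial's color reduction~\cite{Lin92}. In a graph of maximum degree at most $K\ge2$, one step in which every node learns the colors of its neighbors turns a proper $k$-coloring into a proper $O(K^2\log k)$-coloring. After $O(\log^*k)$ steps, $O(K^2\log K)$ colors remain.

Apply this to $G^2$, with $K=\Deltab^2+1$, starting from the identifiers. To simulate a step, each node forwards the colors of its neighbors to all its neighbors. The first step takes $O(\Deltab)$ rounds. Afterwards the colors have $O(\log\Delta+\log\log n)$ bits, so each further step takes $O\big(1+\Deltab(\log\Delta+\log\log n)/\log n\big)$ rounds. As $\log^*n\cdot\log\log n=O(\log n)$, the total is $O(\Delta\log\Delta+\log^*n)$. The final colors have $O(\log\Delta)$ bits and serve as labels.
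\end{proof}

\section{Conclusions}\label{sec:conclusions}

The optimum entered the proof only through the inequality $|U_i|\le d_i\cdot\OPT$. This also holds for the fractional optimum, and hence so does the approximation guarantee. The proof of Theorem~\ref{thm:n} applies equally to set cover on the usual bipartite network of sets and elements, if $\Deltab$ bounds both the set sizes and the element frequencies.

We have chosen simplicity over speed by using one parameter $\gamma$ for the thresholds, the rates, and the coins. For $\eps\ge1/\log n$, the bound~\eqref{eq:time} is $O(\log^{10}n)$. If ratio $O(\log\Delta)$ is enough, the algorithm of~\cite{FGGKR23} is much faster. We have not revisited the further reduction in~\cite{DKM19} from connected dominating sets to dominating sets, which is independent of how the dominating set is computed.

\end{document}
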